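# Exact Storage in Ancilla-Free Quantum Random Access Memory Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The approximate Quantum Random Access Memory (QRAM) of Phalak, Li and Ghosh loads an $n$-bit address into $n$ qubits, applies a Parametric Quantum Circuit (PQC), and reads an $n$-bit word from the Pauli-$Z$ expectations of the same qubits. At 9 address lines it returns 0.58% of random words correctly, or 10.1% with clustering. We prove that the error can be removed without adding a qubit. For real data, every table with zero column sums and entries at most $c/\sqrt n$ in magnitude is stored exactly with $O(n2^n)$ gates. Both the range and the gate count are optimal up to constants. For binary data and every $n$, a table can be stored with zero Hamming Distance (HD) if and only if none of its columns is constant. For random binary tables, a matching-based pre-processing step lowers the single-shot error of every bit to $O(1/n)$, which is optimal. A majority vote of three shots then returns the whole word with probability $1-O(1/n)$, whereas one shot cannot average more than $1-1/e+o(1)$.

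## 1 Introduction

Quantum machine learning needs access to classical data, and qubits spent on that access are unavailable for computation. A conventional lookup circuit keeps separate address and data registers. Phalak, Li and Ghosh [1] proposed to use one register for both and to train a PQC that turns each address into its data. Their memory made errors from 3 address lines onward, or from 5 with clustering. Such errors may look unavoidable. Different addresses must produce orthogonal states even when they hold the same word, and in a random table about 63% of the addresses share their word with another address.

In this paper we determine what this memory model can store. Section 2 gives background and related works, and Section 3 presents a new PQC. Section 4 shows that it stores real-valued data exactly. Section 5 characterizes the storable binary tables and finds the optimal order of the read error for random ones. Section 6 concludes. All results are proofs about noiseless circuits, and no experiments are reported. *As far as we know, these are the first zero-error storage guarantees, and the first matching bounds on read-out, for general tables in a QRAM with no qubits beyond its address lines.*

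## 2 Background and Related Works

### 2.1 Background

***Arrays:*** Let $N=2^n$. An array is a real $N\times n$ matrix $a$ whose rows are indexed by addresses $x\in\{0,1\}^n$. We identify its column $a_j$ with a diagonal $N\times N$ matrix. The map $\Pi$ replaces each entry by the mean of its column, and $a$ is *centered* if $\Pi a=0$.

***Norms:*** We write $\|\cdot\|_p$ for the entrywise norm of an array and for the Schatten norm of an operator. The two agree on a single column. The operator norm is $\|\cdot\|$, and $\|\cdot\|_{p\to q}$ is the induced norm of a linear map on arrays.

***In-place QRAM:*** This is an $n$-qubit unitary $U$ applied to a basis-embedded address. Its output array is
$$a(U)_{xj}=\langle x|U^\dagger Z_jU|x\rangle .$$
The output is always centered because $\operatorname{tr}Z_j=0$.

***Gate count:*** We count CNOT and one-qubit gates, with no ancillas. A diagonal unitary costs $O(N)$ gates [2]. A unitary that acts nontrivially on only $k$ basis states costs $k^2n^{O(1)}$ gates [3].

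***Haar concentration*** [4]: Let $\Phi$ be a real function of independent Haar unitaries, each of dimension at least $d$. If $\Phi$ is $L$-Lipschitz for the $\ell_2$-sum of Frobenius distances, then for an absolute constant $c_0>0$,
$$\Pr\big(|\Phi-\mathbb E\Phi|\ge t\big)\le 2\exp(-c_0dt^2/L^2).\tag{1}$$

***Unitary designs*** [5]: A random local circuit $V$ with $\mathrm{poly}(n,t,\log(1/\delta))$ gates reproduces, to within $\delta$, the Haar mean of every monomial that has the same degree $t'\le t$ in the entries of $V$ and of $\bar V$.

### 2.2 Related Works

The in-place model is due to [1], whose evidence is numerical. Later surveys note that variational memories remain subject to exponential gate lower bounds on unstructured data [6], [7].

Exact lookups use more qubits. Quantum read-only memory (QROM) [8] and its recent refinements [9] keep both an address and a data register. A reversible circuit needs $\lceil\log_2\mu\rceil$ garbage outputs when some word occurs $\mu$ times [10]. Encoded embeddings need only one extra qubit, but they output a table-dependent code that must be decoded afterwards [11]. Table 1 compares these memories with ours.

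For a single observable, the possible output columns are given by the Schur–Horn theorem [12]. Bashir et al. [13] study the related spectral and trace restrictions on quantum neural networks with one fixed readout. Our problem concerns the joint diagonals of $n$ commuting observables. For such tuples majorization is not sufficient in finite dimension. Massey and Ravichandran [14] discuss this obstruction and prove positive results in type II$_1$ factors, and approximate ones for matrices after dilation. Dilation amounts to adding ancillas, which our model forbids.

We borrow several standard ideas. Lemma 1 cancels first-order terms by randomization, as in the mixing of unitaries [15]. The matrix in Lemma 3 is a complex Hadamard matrix of Diţă type [16]. Section 5.3 tiles the cube with Hamming codes.

| Memory | Qubits | Tables | Read-out |
|---|---|---|---|
| QROM [8], [9] | at least $2n$ | all | exact, one shot |
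| Reversible embedding [10] | $n+\lceil\log_2\mu\rceil$ | all | exact, one shot |
| Encoded embedding [11] | $n+1$ | all | table-dependent decoder |
| PQC with clustering [1] | $n$ per cluster | random | HD 2.17 and 10.1% correct at $n=9$ |
| Theorem 2 | $n$ | no constant column | HD 0 and 100% correct from expectations |
| Theorem 3 | $n$ | random, large $n$ | HD 0; three-shot word error $\Theta(1/n)$ |

*Table 1. Memories for $2^n$ words of $n$ bits.*

## 3 Proposed QRAM architecture

### 3.1 Basic architecture

The circuit is specified by a unitary $V$, called the *mixer*, and an array of angles $\Lambda$. Define
$$O_j=V^\dagger Z_jV,\qquad W_j=V^\dagger e^{i\pi Z_j/4}V=(I+iO_j)/\sqrt2,$$
$$G_j=\big(W_je^{-i\Lambda_j/2}W_j^\dagger\big)\big(W_j^\dagger e^{i\Lambda_j/2}W_j\big),\qquad U=VG_1\cdots G_n.\tag{2}$$
There is one layer $G_j$ per data line and one angle per stored number. The circuit contains $2n$ diagonal unitaries, $O(n)$ one-qubit gates and $O(n)$ copies of $V^{\pm1}$. It therefore has $O(nN)$ gates when $V$ has polynomial size.

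With $G=G_1\cdots G_n$, the output is $a(U)_{xk}=\langle x|G^\dagger O_kG|x\rangle$. It is convenient to work with
$$F(V,\Lambda)=a(U)+\Pi\Lambda .$$
If $F(V,\Lambda)=a$ and $a$ is centered, applying $\Pi$ gives $\Pi\Lambda=0$, so $a(U)=a$. Let $J(V,\Lambda)$ be the Jacobian of $F$ with respect to $\Lambda$.

### 3.2 Response of the QRAM to its parameters

We first show that, on average over the mixer, each angle controls its own output with little crosstalk.

**Lemma 1.** *Let $V$ be Haar distributed and let $\|\Lambda\|_\infty\le\varepsilon\le1$. For $p\in\{2,\infty\}$,*
$$\|\mathbb EJ(V,\Lambda)-I\|_{p\to p}\le5\varepsilon+12n\varepsilon^2+\frac{2}{N^2-1}.$$

*Proof.* A dot denotes the derivative with respect to $\Lambda_j$ in a direction $\eta_j$, normalized so that $\|\eta_j\|_p=1$. Put $K_j=[O_j,\eta_j]/2$.

Write $G_j=e^{-iA}e^{iB}$ with $A=W_j\Lambda_jW_j^\dagger/2$ and $B=W_j^\dagger\Lambda_jW_j/2$. Each of $A,B$ commutes with its derivative, so $\dot G_j=-i\dot AG_j+iG_j\dot B$. Also $-i\dot A+i\dot B=K_j$. Hence
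$$\|G_j-I\|\le\varepsilon,\qquad\|\dot G_j\|_p\le1,\qquad\|\dot G_j-K_j\|_p\le\varepsilon.\tag{3}$$
Split $G_j=H_j+S_j$ into Hermitian and skew-Hermitian parts. We have $I-H_j=(G_j-I)^\dagger(G_j-I)/2$, and $K_j$ is skew-Hermitian. Therefore
$$\|I-H_j\|\le\varepsilon^2/2,\quad\|S_j\|\le\varepsilon,\quad\|\dot H_j\|_p\le\varepsilon,\quad\|\dot S_j\|_p\le1,\quad\|\dot S_j-K_j\|_p\le\varepsilon .$$

Define maps on operators by
$$\mathcal E_j(M)=\tfrac12(G_j^\dagger MG_j+G_jMG_j^\dagger)=H_jMH_j-S_jMS_j,$$
$$\mathcal D_j(M)=\tfrac12(G_j^\dagger MG_j-G_jMG_j^\dagger)=H_jMS_j-S_jMH_j.$$
In every Schatten norm, $\mathcal E_j$ is a contraction within $2\varepsilon^2$ of the identity map, and $\mathcal D_j$ has norm at most $2\varepsilon$. The product rule gives
$$\|\dot{\mathcal E}_j(M)\|_p\le4\varepsilon\|M\|,\qquad\|\dot{\mathcal D}_j(M)-[M,K_j]\|_p\le5\varepsilon\|M\|.$$

Replacing $V$ by $X_jV$ preserves Haar measure. It changes $O_j$ to $-O_j$ and $G_j$ to $G_j^\dagger$, and it leaves the other layers unchanged. Averaging over all $2^n$ combinations of these replacements gives
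$$\mathbb E\,G^\dagger O_kG=\mathbb E\,\mathcal E_n\cdots\mathcal E_{k+1}\mathcal D_k\mathcal E_{k-1}\cdots\mathcal E_1(O_k).$$
For $j\ne k$, the derivative of the integrand with respect to $\Lambda_j$ has $p$-norm at most $2\varepsilon\cdot4\varepsilon=8\varepsilon^2$. For $j=k$, replace $\dot{\mathcal D}_k$ by $[\,\cdot\,,K_k]$ and then remove the $n-1$ maps $\mathcal E_l$ one at a time. This shows that the derivative is within $5\varepsilon+4n\varepsilon^2$ of
$$[O_k,K_k]=\eta_k-O_k\eta_kO_k.$$

By unitary invariance, $\mathbb E\,O_kMO_k=\lambda M+(1-\lambda)(\operatorname{tr}M)I/N$ for a scalar $\lambda$. This linear map has trace $(\operatorname{tr}Z_k)^2=0$, so $\lambda=-1/(N^2-1)$. The main term of block $(k,k)$ of $\mathbb EJ$, including the contribution of $\Pi$, is therefore $I+(I-\Pi)/(N^2-1)$.

Taking the diagonal of an operator does not increase its Schatten norm. Summing the block errors along any block row or block column gives the claim. ∎

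Next we find a single short mixer that behaves like the average. Write $|M|_{\max}$ for the largest absolute entry of a matrix.

**Lemma 2.** *For all sufficiently large $n$ and every $\Lambda$, there is a mixer $V$ with $n^{O(1)}$ gates that has the following property. Put $\rho=F-\mathbb EF$ and $J-\mathbb EJ=M_0+M_1$, where the means are Haar means. Here $M_0$ holds the entries $((x,k),(x',j))$ with $x=x'$, and $M_1$ holds the rest. Then*
$$\|\rho\|_\infty\le N^{-2/5},\quad|M_0|_{\max}\le N^{-2/5},\quad|M_1|_{\max}\le N^{-9/10},\quad\|M_1\|_{2\to2}\le\tfrac18 .$$

*Proof.* First let $V$ be Haar distributed. Write $\xi\prec y$ if, for all fixed $\tau,D>0$ and large $n$, we have $\Pr(|\xi|>N^\tau y)\le N^{-D}$, uniformly in $\Lambda$ and all indices.

Call a product of $O(n)$ factors *admissible* if each factor is a fixed diagonal unitary or the conjugate $V^\dagger DV$ of one. Such a product is $O(n)$-Lipschitz in $V$ for the Frobenius norm. By (1), each of its entries differs from its mean by $\prec N^{-1/2}$. Its off-diagonal entries have mean zero, because replacing $V$ by $V\Theta$ conjugates the product by the arbitrary diagonal unitary $\Theta$.

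The entries of $a(U)$ are entries of admissible products, so $\|\rho\|_\infty\prec N^{-1/2}$. Each angle occurs in two diagonal gates. Hence entry $((x,k),(x',j))$ of $J-\Pi$ is a sum of two terms
$$\pm\operatorname{Im}(A_{xx'}B_{x'x}),$$
where $A,B$ are admissible and do not depend on $x,x'$. This gives $|M_0|_{\max}\prec N^{-1/2}$ and $|M_1|_{\max}\prec N^{-1}$.

For arrays $\zeta,\eta$ with entries $\pm1$, the number $\langle\zeta,(J-\Pi)\eta\rangle$ is a sum of $2n^2$ terms $\pm\operatorname{Im}\operatorname{tr}(\zeta_kA\eta_jB)$. It is thus $O(n^3\sqrt N)$-Lipschitz. Inequality (1) and a union bound over the $4^{nN}$ pairs give $\|M_0+M_1\|_{\infty\to1}\prec\sqrt N$. Since $M_0$ has at most $n^2N$ nonzero entries, also $\|M_1\|_{\infty\to1}\prec\sqrt N$. Riesz–Thorin interpolation, with a factor 2 for passing to complex scalars, yields
$$\|M_1\|_{2\to2}^2\le2\|M_1\|_{\infty\to1}|M_1|_{\max}\prec N^{-1/2}.$$

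Now consider the following nonnegative function, in which the sums run over entries:
$$\Psi(V)=\sum(N^{2/5}\rho)^{40}+\sum(N^{2/5}M_0)^{40}+\sum(N^{9/10}M_1)^{40}+\operatorname{tr}\big[(64M_1^{T}M_1)^4\big].$$
The estimates above give $\Psi\prec N^{-1}$, and $\Psi\le N^{O(1)}$ always. So $\mathbb E\Psi=o(1)$.

The function $\Psi$ is a polynomial whose monomials have equal degree $O(n)$ in $V$ and $\bar V$. The absolute values of its coefficients sum to $2^{O(n^2)}$. Its mean therefore remains $o(1)$ under the random circuits of [5] with $t=O(n)$ and $\delta=2^{-n^3}$. One of these circuits has $\Psi<1$, which implies all four bounds. ∎

Lemma 2 needs large $n$. The following explicit mixer covers the remaining sizes.

**Lemma 3.** *For every $n\ge1$ there is a $V$ with $F(V,0)=0$ and $J(V,0)$ invertible.*

*Proof.* Label output basis states by their $Z$-eigenvalues $z\in\{\pm1\}^n$, and let $\chi_x(z)=\prod_jz_j^{x_j}$. Give each pair $\{z,-z\}$ its own phase $\omega(z)=e^{i\theta}$, with distinct angles $\theta\in[0,\pi)$. Set
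$$V_{zx}=N^{-1/2}\chi_x(z)\,\omega(z)^{|x|\bmod2}.$$
The columns with $|x|$ even form an orthonormal basis of the even functions of $z$. The other columns form one of the odd functions. So $V$ is unitary. All its entries have the same modulus, which gives $F(V,0)=0$.

By (3), $\dot G_j=K_j$ at $\Lambda=0$. Consequently
$$\langle\eta,J(V,0)\eta\rangle=\tfrac12\Big\|\sum_j[O_j,\eta_j]\Big\|_2^2+\|\Pi\eta\|_2^2 .$$
Suppose this is zero. For $u\in\{\pm1\}^n$, let $e_j(u)$ and $o_j(u)$ be the sums of $\eta_{xj}\chi_x(u)$ over even and odd $|x|$, respectively. With $zu$ the coordinatewise product, entry $(z,zu)$ of $\sum_j[Z_j,V\eta_jV^\dagger]=0$ reads
$$\sum_{j:\,u_j=-1}z_j\Big(e_j(u)+\frac{\omega(z)}{\omega(zu)}\,o_j(u)\Big)=0 .$$

If $u\ne\pm\mathbf1$, the ratio is not real. The sums involving $e_j$ and $o_j$ then vanish separately for all $z$, so $e_j(u)=o_j(u)=0$ whenever $u_j=-1$. Since $e_j(-u)=e_j(u)$ and $o_j(-u)=-o_j(u)$, the same holds when $u_j=1$. If $u=-\mathbf1$, the ratio is 1 and we get $e_j(u)+o_j(u)=0$.

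Thus every nonconstant Walsh coefficient of every column $\eta_j$ vanishes. Together with $\Pi\eta=0$, this gives $\eta=0$. ∎

## 4 QRAM for machine learning data

### 4.1 Setup

Consider a dataset of at most $2^n$ points with $n$ real features each. Subtracting the mean of each feature, padding with zero rows and rescaling turns it into a centered array. The scale matters because outputs of size $\gamma$ take on the order of $\gamma^{-2}$ shots to resolve. We ask for the largest scale at which every dataset can be stored.

### 4.2 Storage results

**Theorem 1.** *There is an absolute constant $c>0$ such that, for every $n\ge1$, every centered array $a$ with $\|a\|_\infty\le c/\sqrt n$ equals $a(U)$ for a circuit (2) with $O(n2^n)$ gates. For large $n$ one may take $c=1/10$. No in-place QRAM achieves this with $c>1$. For any $c>0$, some such arrays need $\Omega(n2^n)$ gates.*

*Proof.* Let $n$ be large, let $\varepsilon=1/(5\sqrt n)$, and let $\|a\|_\infty\le\varepsilon/2$.

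*Solving the averaged equation.* On the cube $\|\Lambda\|_\infty\le\varepsilon$, the bound in Lemma 1 is at most $1/2$. Also $\mathbb EF(V,0)=0$. Hence $\Lambda\mapsto a+\Lambda-\mathbb EF(V,\Lambda)$ is a contraction of this cube into itself. Its fixed point $\Lambda$ satisfies $\mathbb EF(V,\Lambda)=a$. Fix the mixer $V$ that Lemma 2 provides for this $\Lambda$, so that $F(V,\Lambda)=a+\rho$.

*Inverting the Jacobian.* Put $T=\mathbb EJ+M_0$. For $p\in\{2,\infty\}$ we have $\|M_0\|_{p\to p}\le nN^{-2/5}\le1/4$. Thus $\|T^{-1}\|_{\infty\to\infty}\le4$, and $J=T+M_1$ satisfies $\|J^{-1}\|_{2\to2}\le8$. If $J\eta=r$, then
$$\|M_1\eta\|_\infty\le N^{-9/10}\sqrt{nN}\,\|\eta\|_2\le8nN^{1/10}\|r\|_\infty .$$
Since $\eta=T^{-1}(r-M_1\eta)$, it follows that
$$\|J^{-1}\|_{\infty\to\infty}\le\kappa:=36nN^{1/10}.$$

*Removing the residual.* The operator $G^\dagger O_kG$ contains $4n$ factors $e^{\pm i\Lambda_j/2}$. Its second derivative in direction $\eta$ therefore has norm at most $4n^2\|\eta\|_\infty^2$. By Taylor's theorem, the continuous map
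$$\eta\mapsto\eta-J^{-1}\big(F(V,\Lambda+\eta)-a\big)$$
sends $\eta$ to an array whose $\infty$-norm is at most $\kappa(N^{-2/5}+2n^2\|\eta\|_\infty^2)$. Take $\delta=2\kappa N^{-2/5}$. Then $2\kappa n^2\delta=O(n^4N^{-1/5})\le1/2$, so the map sends the cube of radius $\delta$ into itself. Brouwer's theorem gives a fixed point, at which $F(V,\Lambda+\eta)=a$ exactly.

*Small $n$.* For each of the finitely many remaining $n$, Lemma 3 and the inverse function theorem show that all sufficiently small centered arrays are outputs of (2). Decreasing $c$ and increasing the constant in the gate count covers these cases.

*Optimality.* Let $s$ have half its rows equal to $\mathbf1$ and half equal to $-\mathbf1$. Its columns all equal one diagonal sign matrix $D$. For every unitary $U$,
$$\sum_{x,j}s_{xj}\,a(U)_{xj}=\operatorname{tr}\Big(UDU^\dagger\sum_jZ_j\Big)\le\|D\|_2\Big\|\sum_jZ_j\Big\|_2=N\sqrt n.\tag{4}$$
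So $\gamma s$ is not an output when $\gamma>1/\sqrt n$.

Finally, circuits with $g$ gates have finitely many layouts, each with $O(g)$ real parameters on which the output depends smoothly. They can cover an open subset of the $n(N-1)$-dimensional space of centered arrays only if $g=\Omega(nN)$. ∎

## 5 QRAM for storage of binary data

### 5.1 Setup

A binary table is a function $f:\{0,1\}^n\to\{0,1\}^n$, with sign array $s_{xj}=(-1)^{f(x)_j}$. As in [1], bits are read from Pauli-$Z$ expectations, and we take the sign as the prediction. The *margin* of $U$ is
$$\gamma=\min_{x,j}s_{xj}\,a(U)_{xj}.$$
We say that $U$ stores $f$ with zero HD if $\gamma>0$, so ties do not count as correct. By Hoeffding's inequality, a bitwise majority of $O(\gamma^{-2}\log(n/\delta))$ shots then returns any given word with probability at least $1-\delta$.

Let $q_{xj}=(1-s_{xj}a(U)_{xj})/2$ be the probability that one shot gets bit $j$ of address $x$ wrong. The *balance* $\beta$ of $f$ is the smallest fraction of zeros or of ones in any column.

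### 5.2 Results for arbitrary tables

**Theorem 2.** *For every $n\ge1$, a table can be stored with zero HD in an in-place QRAM if and only if it has no constant column. In that case a circuit with $O(n2^n)$ gates has margin at least $c\beta/\sqrt n$. Some table with $\beta=1/2$ admits no margin above $1/\sqrt n$.*

*Proof.* A centered column cannot be strictly positive or strictly negative throughout, which proves necessity. Conversely, apply Theorem 1 to
$$a=\frac{c}{2\sqrt n}(s-\Pi s).$$
The column means of $s$ are at most $1-2\beta$ in magnitude, so $s_{xj}a_{xj}\ge c\beta/\sqrt n$. The last claim follows from (4). ∎

The experiments in [1] draw the words independently and uniformly. At $n=9$, such a table has a constant column with probability at most $9\cdot2^{-511}$. In every other case, one 9-qubit circuit has HD 0 and 100% correct predictions.

### 5.3 Matching based pre-processing and results

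Random tables allow a margin close to 1, using a different circuit.

**Theorem 3.** *For a uniformly random table, the following hold with probability $1-o(1)$.*

*(a) Some in-place QRAM with $n^{O(1)}2^n$ gates has $q_{xj}=O(1/n)$ for all $x$ and $j$. For each fixed $t$, the majority of $2t+1$ shots returns a wrong word with probability $O(n^{-t})$ at every address.*

*(b) For every in-place QRAM, the average of $q_{xj}$ is at least $(1/e-o(1))/n$. For each fixed $t\ge0$, the word error of the majority of $2t+1$ shots, averaged over addresses, is at least $(1/e-o(1))^{t+1}n^{-t}$.*

Call a string *occupied* if it is a value of $f$, and a *hole* otherwise. For each occupied string choose one *primary* address that holds it, and call all other addresses *surplus*. There are as many surplus addresses as holes. The circuit will send each surplus address $x$ to a hole $u_x$, and then exchange that hole with a superposition of many strings close to $f(x)$.

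***Cells:*** Let $R$ be the largest power of two with $5(R-1)\le n$, so $R=\Theta(n)$. Put $Q=R^5$ and $\mathbb A=\mathbb F_2^{\log_2R}$. Choose five disjoint groups of $R-1$ coordinates, and label each group by the nonzero elements of $\mathbb A$. All additions of strings and labels are modulo 2.

For $b\in\mathbb A^5$, let $\Delta(b)$ be the string that has a one at label $b_g$ of group $g$ whenever $b_g\ne0$, and zeros elsewhere. The *syndrome* $\sigma(y)\in\mathbb A^5$ lists, for each group, the sum of the labels of the ones of $y$. It is linear, and $\sigma(\Delta(b))=b$.

The *cell* with center $z$ is
$$B(z)=\{z+\Delta(b):b\in\mathbb A^5\},\qquad|B(z)|=Q .$$
A *slice* of a cell is obtained by fixing one entry of $b$, and has $Q/R$ elements. The strings of $B(z)$ that differ from $z$ at a given bit form a slice or the empty set.

For $r\in\mathbb A$, write $\bar r=(r,r,r,r,r)$. The cells with $\sigma(z)=\bar r$ form a partition $\mathcal P_r$ of the cube. In it, $y$ lies in the cell with center
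$$z_r(y)=y+\Delta(\sigma(y)+\bar r).\tag{5}$$

**Lemma 4.** *With probability $1-o(1)$ over $f$, there are a bijection $x\mapsto u_x$ from surplus addresses to holes and a coloring of the surplus addresses by $\mathbb A$ such that, for every center $z$, color $r$ and bit $j$:*

1. *The cell $B(z)$ contains at least $Q/2$ occupied strings.*
2. *At most $Q/(2R)$ surplus addresses $x$ of color $r$ have $f(x)\in B(z)$.*
3. *For only $O(Q/R^2)$ of these does $f(x)$ or $u_x$ differ from $z$ at bit $j$.*

*Proof.* Let $S$ be a cell or a slice. The number $|f^{-1}(S)|$ is binomial with mean $|S|$. The number of holes in $S$ is a sum of negatively associated indicators of mean $(1-1/N)^N$, so Chernoff bounds apply to it [17]. Each count is within $|S|/R$ of its mean, except with probability $\exp(-\Omega(R^2))$. There are only $O(RN)$ sets $S$. We may therefore assume that each has $(1/e+O(1/R))|S|$ holes, and that the number of surplus addresses with value in $S$ satisfies the same estimate. This gives property 1.

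In each cell of $\mathcal P_0$, list the holes and the surplus addresses whose value lies in the cell. Pad the shorter list with $O(Q/R)$ dummies, and match the lists uniformly at random, independently across cells. Then match the addresses and holes that received dummies to each other arbitrarily.

Fix $z$ and $j$. Suppose $f(x)\in B(z)$ and that $f(x)$ or $u_x$ differs from $z$ at bit $j$. Then one of three things happens.

- The value $f(x)$ differs from $z$ at bit $j$. This confines $f(x)$ to one slice.
- The value $f(x)$ differs from $z_0(f(x))$ at bit $j$. By (5) this fixes one entry of its syndrome, so it also confines $f(x)$ to one slice.
- The address $x$ received a dummy, or a hole that differs from $z_0(f(x))$ at bit $j$. This has probability $O(1/R)$ for each $x$.

The first two cases account for $O(Q/R)$ addresses. The count in the third case is a sum of independent hypergeometric variables with total mean $O(Q/R)$. By the Chernoff–Hoeffding bound [18], it is $O(Q/R)$ except with probability $\exp(-\Omega(R^4))$. So one matching works for all $z$ and $j$.

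Finally, color the surplus addresses independently and uniformly. The counts in properties 2 and 3 have means $(1/e+o(1))Q/R$ and $O(Q/R^2)$. Each required bound fails with probability $\exp(-\Omega(R^3))$, and a union bound completes the proof. ∎

***The circuit:*** Let $P$ be the permutation that sends each primary address $x$ to $f(x)$ and each surplus address $x$ to $u_x$. After $P$ we apply one round for each color $r$, in any fixed order.

In round $r$, attach each pair $(x,i)$, where $x$ has color $r$ and $i\in\mathbb A$, to the cell of $\mathcal P_r$ that contains $f(x)+\Delta(\bar i)$. A pair is attached to $B(z)$ exactly when $f(x)\in B(z+\Delta(\bar i))$. By property 2, each cell receives at most $Q/2$ pairs.

For each cell of $\mathcal P_r$, draw an independent Haar unitary $Y_{r,z}$ on the span of its occupied strings. By property 1, we can give each attached pair its own column $\phi_{x,i}$ of this unitary. Define
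$$\phi_x=R^{-1/2}\sum_{i\in\mathbb A}\phi_{x,i},\qquad\Gamma_r=I-\sum_{x\text{ of color }r}\big(|\phi_x\rangle-|u_x\rangle\big)\big(\langle\phi_x|-\langle u_x|\big).$$
The vectors $\phi_x$ and $|u_x\rangle$ of one color are orthonormal. So $\Gamma_r$ is a unitary that exchanges each $|u_x\rangle$ with $\phi_x$ and fixes all holes of other colors. The QRAM is $U=\big(\prod_r\Gamma_r\big)P$.

*Proof of Theorem 3(a).* We bound the mean of $q_{xj}$ over the Haar unitaries and then apply concentration.

*Reduction to a Markov chain.* The law of $\Gamma_r$ is invariant under conjugation by any diagonal unitary. Indeed, phases on occupied strings are absorbed into the rows of the $Y_{r,z}$, and a phase on $u_x$ is absorbed into the columns given to $x$. Hence $\mathbb E\,\Gamma_r|y\rangle\langle y|\Gamma_r^\dagger$ is diagonal. The rounds are independent, so the mean output distribution is that of a Markov chain with transition probabilities $\mathbb E|\langle y'|\Gamma_r|y\rangle|^2$.

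*Leaving a hole.* A surplus address $x$ of color $r$ waits at $u_x$ until round $r$. It then moves to $y'$ with probability $\nu_x(y')=\mathbb E|\phi_x(y')|^2$. Distinct Haar columns are uncorrelated. Sampling from $\nu_x$ therefore means choosing a uniform $i$, and then a uniform occupied string of the cell with center
$$f(x)+\Delta(\bar i)+\Delta\big(\sigma(f(x))+\bar i+\bar r\big).$$
This center differs from $f(x)$ at bit $j$ for at most two values of $i$. By property 1, the chosen string differs from the center at bit $j$ with probability at most $2/R$. Thus
$$\nu_x\{y':y'_j\ne f(x)_j\}\le4/R.\tag{6}$$

*Leaving an occupied string.* Let $y$ be occupied, let $z=z_r(y)$, and let $h\ge Q/2$ be the number of occupied strings in $B(z)$. With sums over addresses of color $r$,
$$\Gamma_r|y\rangle=|y\rangle-\sum_x\overline{\phi_x(y)}\,\big(|\phi_x\rangle-|u_x\rangle\big).$$
Put $w_x=\mathbb E|\phi_x(y)|^2$. Each pair $(x,i)$ attached to $B(z)$ contributes $1/(Rh)$ to $w_x$, so $\sum_xw_x\le1/R$. The chain therefore leaves $y$ with probability at most $2\sum_xw_x\le2/R$.

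Call $x$ *bad* if $f(x)$ or $u_x$ differs from $z$ at bit $j$. For all but at most one $i$, the center $z+\Delta(\bar i)$ agrees with $z$ at bit $j$. Apply property 3 to those values of $i$ and property 2 to the remaining one. Only $O(Q/R)$ attached pairs are then bad, so
$$\sum_{x\text{ bad}}w_x=O(R^{-2}).$$

We claim that the chain moves from $y$ to a string that differs from $z$ at bit $j$ with probability $O(R^{-2})$. There are three kinds of destination.

- A hole $u_x$ is reached with probability $w_x$, and only bad $x$ contribute.
- The other occupied strings of $B(z)$ are equally likely, by permutation invariance of $Y_{r,z}$. They contribute at most $(2/R)(Q/R)/(h-1)=O(R^{-2})$.
- An occupied string $y'$ in another cell is reached with probability $\sum_xw_x\nu_x(y')$, since cells are independent and distinct columns are uncorrelated. By (6), these strings contribute at most $\sum_{x\text{ bad}}w_x+(4/R)\sum_xw_x=O(R^{-2})$.

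This proves the claim. So round $r$ changes bit $j$ with probability $O(R^{-2})$ if $y_j=z_r(y)_j$, and with probability at most $2/R$ otherwise.

*Summing over rounds.* By (5), for each fixed $y$ the second case occurs in at most one round. The expected number of occupied strings that the chain visits is at most $1+R\cdot2/R=3$. A chain that enters a hole stays there, because no later round touches that hole. Including (6), every address satisfies
$$\mathbb Eq_{xj}\le\frac4R+R\cdot O(R^{-2})+3\cdot\frac2R=O(1/n).$$

*Concentration.* Let $Y_r$ be the direct sum of the $Y_{r,z}$, extended by the identity on holes. Then $\Gamma_r=Y_r\Gamma_r^0Y_r^\dagger$ for a fixed unitary $\Gamma_r^0$. Hence $q_{xj}$ is $4\sqrt R$-Lipschitz in the family $(Y_{r,z})$, whose members have dimension at least $R^5/2$. By (1), it exceeds its mean by $1/R$ with probability $\exp(-\Omega(R^2))$. A union bound over the $nN$ pairs $(x,j)$ gives one circuit with every $q_{xj}=O(1/n)$. The majority of $2t+1$ shots then fails with probability at most
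$$\sum_j\binom{2t+1}{t+1}q_{xj}^{t+1}=O(n^{-t}).$$

*Gate count.* Each of $P$, $Y_r$ and $\Gamma_r^0$ is a product of at most $N$ unitaries that act on at most $Q$ basis states. The total is $n^{O(1)}N$ gates. ∎

*Proof of Theorem 3(b).* With probability $1-o(1)$, the fraction of holes is $\alpha=1/e+o(1)$. The rows of any unitary $U$ have norm one, so
$$\sum_x|\langle f(x)|U|x\rangle|^2\le\sum_{y\text{ occupied}}\ \sum_x|\langle y|U|x\rangle|^2=(1-\alpha)N.$$
Let $\pi_{xj}\le q_{xj}$ be the probability that $j$ is the first wrong bit of a shot at address $x$. The inequality shows that the average of $\pi_{xj}$ is at least $\alpha/n$, which proves the first claim.

The majority of $2t+1$ shots fails whenever the first $t+1$ shots have the same first wrong bit. By convexity, the average probability of this event is
$$\frac1N\sum_{x,j}\pi_{xj}^{t+1}\ge\alpha^{t+1}n^{-t}.\qquad∎$$

A vote of two shots with fair tie-breaking fails at least half the time that the first shot is wrong, so its average error is at least $\alpha/2$. Three is therefore the smallest number of shots for which majority read-out has vanishing error.

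## 6 Conclusion

An in-place QRAM need not be approximate. On its $n$ address qubits alone, it stores all centered real data in the optimal range $\Theta(1/\sqrt n)$ with the optimal $\Theta(n2^n)$ gates. It stores every binary table without a constant column at zero HD, and it stores random tables with the optimal margin $1-\Theta(1/n)$.

Our circuits are much larger than the ansatz trained in [1]. We prove that suitable parameters exist, but not that gradient training finds them. Theorem 2 holds at $n=9$ without a numerical estimate of the margin there, and Theorem 3 is asymptotic. As in the binary experiments of [1], the data are read by measurement, so these circuits do not replace a coherent lookup oracle. Efficient training, robustness to noise and the smallest gate count for Theorem 3 remain open.
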